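\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\ann}{\operatorname{ann}}
\begin{document}
\title{A short proof of the geometric reduction theorem for
generalized complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\def\thefootnote{*}\footnotetext[1]%
{{\it Mathematics Subject Classification: 53D17, 53D18}.}}
\begin{center}\begin{minipage}{12cm}
A{\footnotesize BSTRACT. We give a short, self-contained proof of
Vaisman's reduction theorem of Marsden-Ratiu type for generalized
complex, paracomplex and subtangent structures. The algebraic
hypotheses of the theorem express the invariance of one vector
bundle, and the integrability of the reduced structure follows from
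one scalar formula. The same argument proves the integrability of
the structure induced on a submanifold, the subtangent case
included, whenever that structure is differentiable. An example
shows that the known criterion for this differentiability needs a
further hypothesis.}
\end{minipage}\end{center}
\vspace{5mm}

Generalized complex structures were introduced by Hitchin \cite{Ht1}
and developed by Gualtieri \cite{G}. Each of them contains a Poisson
bivector field, so one may ask when the Marsden-Ratiu reduction
\cite{MR} of this field extends to the whole structure. An answer is
given by Theorem 2.1 of Vaisman's paper \cite{V}, which also covers
paracomplex and subtangent structures. The other reduction theorems
of \cite{V} are deduced from it. Our aim is to prove this theorem
directly from the definitions. We work in the $C^\infty$ category.

The proof in \cite{V} rests on three earlier results: the
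Marsden-Ratiu theorem, Crainic's translation of integrability into
four equations for classical tensor fields \cite{Cr}, and a
computation of the Schouten concomitant taken from Poisson-Nijenhuis
reduction \cite{VN}. The algebraic identities and the four equations
are then checked one at a time on the quotient. Cordeiro and Nunes
da Costa \cite{CN} extended the theorem by the same method. We need
none of the three results and none of the separate checks.

In Section 1 we fix the notation and prove two elementary lemmas. In
Section 2 we obtain the reduction theorem by applying them to the
bundle $TN\oplus\ann E$, where $N$ is the submanifold and $E$ is the
control bundle. Section 3, which the reduction theorem does not use,
applies the lemmas to submanifolds.

Several ideas used below come from other work on reduction. The
naturality of the Courant bracket under maps is Lemma 2.2 of
Sti\'enon and Xu \cite{SX}, and Lemma \ref{linear} is a variant of
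the linear algebra of \cite{SX,BS}. The closest argument is that of
Zambon \cite[Section 6]{Z}, who reduces the endomorphism rather than
its eigenbundles and points out that the Nijenhuis tensor is a lift
of the reduced Nijenhuis tensor. His result is for complex
structures. It requires the construction of a reduced Courant
algebroid, and it has a constant rank hypothesis that may fail in
Vaisman's setting (Example \ref{jump}). Our simplification consists
in the choice of the bundle $TN\oplus\ann E$, whose rank is always
constant, and in pairing the torsion with a third section, so that
no space of sections has to be shown closed under brackets. For
other approaches, through group actions, graded manifolds, Courant
algebroid relations and Dirac structures, see
\cite{BCG,BCMZ,DMS,AAFM}.

\section{Generalized structures and their torsion}
Let $M$ be a manifold and $T^{big}M=TM\oplus T^*M$. Elements and
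sections of this bundle will be written $a=(X,\alpha)$,
$b=(Y,\beta)$, $c=(Z,\gamma)$. The neutral metric and the Courant
bracket are
$$g(a,b)=\tfrac12(\alpha(Y)+\beta(X)),$$
$$[a,b]=\big([X,Y],\,L_X\beta-L_Y\alpha
+\tfrac12d(\alpha(Y)-\beta(X))\big).$$
Put $C(a,b,c)=2g([a,b],c)$. Cartan's formula $L_X=i(X)d+d\,i(X)$
gives
\begin{equation}\label{C}
C(a,b,c)=\gamma([X,Y])+d\beta(X,Z)-d\alpha(Y,Z)
+\tfrac12Z(\beta(X)-\alpha(Y)).
\end{equation}

Fix $\epsilon\in\{-1,1,0\}$. In the terminology of \cite{V}, a {\it
generalized almost c.p.s.} (complex, paracomplex, subtangent) {\it
structure} is a $g$-skew-symmetric endomorphism $\Phi$ of $T^{big}M$
with $\Phi^2=\epsilon\,Id$. Skew-symmetry means that
\begin{equation}\label{blocks}
\Phi(X,\alpha)=(AX+\sharp_\pi\alpha,\ \flat_\sigma X-\alpha\circ A),
\end{equation}
where $A$ is a $(1,1)$-tensor field, $\pi$ is a bivector field,
$\sigma$ is a $2$-form, $\sharp_\pi\alpha=\pi(\alpha,\cdot)$ and
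$\flat_\sigma X=\sigma(X,\cdot)$. The structure is {\it integrable},
and the word ``almost'' is omitted, if the torsion
$$\mathcal N_\Phi(a,b)=[\Phi a,\Phi b]-\Phi[a,\Phi b]
-\Phi[\Phi a,b]+\epsilon[a,b]$$
vanishes. We use the torsion in the scalar form
$\tau_\Phi(a,b,c)=2g(\mathcal N_\Phi(a,b),c)$. By skew-symmetry,
\begin{equation}\label{tau}
\begin{split}
\tau_\Phi(a,b,c)={}&C(\Phi a,\Phi b,c)+C(a,\Phi b,\Phi c)\\
&+C(\Phi a,b,\Phi c)+\epsilon\,C(a,b,c).
\end{split}
\end{equation}

\begin{rem}\label{poisson}
Formula (\ref{tau}) contains the known fact that the field $\pi$ of
an integrable structure is Poisson. Write $\{f,h\}=\pi(df,dh)$ and
take $a=(0,df)$, $b=(0,dh)$, $c=(0,dk)$. By (\ref{C}), the four terms
of (\ref{tau}) are
$$\{f,\{h,k\}\}-\{h,\{f,k\}\},\qquad\tfrac12\{k,\{f,h\}\},
\qquad\tfrac12\{k,\{f,h\}\},\qquad0,$$
and the vanishing of their sum is the Jacobi identity.
\end{rem}

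Now let $\Phi$ be a generalized almost c.p.s. structure on $M$, let
$\iota:N\hookrightarrow M$ be a submanifold, and let $s:N\to Q$ be a
surjective submersion. For $x\in N$ put
$W_x=T_xN\oplus\ann(\ker s_{*x})$, the annihilator being taken in
$T^*_xM$. Define $p:W_x\to T^{big}_{s(x)}Q$ by
\begin{equation}\label{p}
p(X,\alpha)=(s_*X,\lambda),\qquad s^*\lambda=\iota^*\alpha.
\end{equation}
We say that $a\in W_x$ {\it lies over} $pa$. Since
$\alpha(Y)=\lambda(s_*Y)$ for $Y\in T_xN$, the map $p$ preserves $g$.
A subspace $B_x\subseteq W_x$ will be called {\it admissible} if
$$\Phi(B_x)\subseteq B_x,\qquad p(B_x)=T^{big}_{s(x)}Q.$$

\begin{lemma}\label{linear}
If $B_x$ is admissible, there is a unique endomorphism $\Psi_x$ of
$T^{big}_{s(x)}Q$ such that $\Psi_x\circ p=p\circ\Phi$ on $B_x$. It
is $g$-skew-symmetric and $\Psi_x^2=\epsilon\,Id$.
\end{lemma}
\begin{proof}
For $a,b\in B_x$ we have
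$$g(p\Phi a,pb)=g(\Phi a,b)=-g(a,\Phi b)=-g(pa,p\Phi b).$$
Since $pb$ is arbitrary and $g$ is nondegenerate, $p\Phi a$ depends
only on $pa$. This defines $\Psi_x$ and shows that it is
skew-symmetric. Finally, $\Psi_x^2pa=p\Phi^2a=\epsilon\,pa$.
\end{proof}

\begin{lemma}\label{transfer}
Let $B$ be a vector subbundle of $T^{big}M|_N$ with admissible
fibers. Let $\Phi'$ be a generalized almost c.p.s. structure on $Q$
such that $\Phi'_{s(x)}=\Psi_x$ for all $x\in N$. If $\Phi$ is
integrable, so is $\Phi'$.
\end{lemma}
\begin{proof}
If local sections $a,b,c$ of $T^{big}M$ lie over sections $a',b',c'$
of $T^{big}Q$ at the points of $N$, then
\begin{equation}\label{natural}
C(a,b,c)\circ\iota=C(a',b',c')\circ s.
\end{equation}
Indeed, Lie brackets of related vector fields are related and $d$
commutes with pullbacks. Hence both sides equal the expression
(\ref{C}) computed on $N$ for $(X|_N,\iota^*\alpha)$,
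$(Y|_N,\iota^*\beta)$, $(Z|_N,\iota^*\gamma)$.

Take arbitrary sections $a',b',c'$ of $T^{big}Q$. Since
$p:B\to s^*T^{big}Q$ is a surjective morphism of vector bundles, there
are sections $a,b,c$ of $B$ that lie over them. Extend these in any
way to a neighborhood in $M$ of a given point of $N$. Along $N$, the
sections $\Phi a,\Phi b,\Phi c$ lie over $\Phi'a',\Phi'b',\Phi'c'$.
Therefore (\ref{natural}) applies to each term of (\ref{tau}), and
$$\tau_{\Phi'}(a',b',c')\circ s=\tau_\Phi(a,b,c)\circ\iota=0.$$
As $s$ is onto, $\tau_{\Phi'}=0$.
\end{proof}

\section{Geometric reduction}
Let $(M,\Phi)$ be a generalized c.p.s. manifold with the tensor
fields $A,\pi,\sigma$ of (\ref{blocks}). The data of a reduction are
a submanifold $\iota:N\hookrightarrow M$ and a vector subbundle
$E\subseteq TM|_N$. A function $\varphi\in C^\infty(M)$ is {\it
controlled} if $d\varphi$ vanishes on $E$. One requires that:

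a) $E\cap TN=T\mathcal F$ for a foliation $\mathcal F$ whose leaves
are the fibers of a surjective submersion $s:N\to Q$;

b) the Poisson bracket of two controlled functions is controlled.

\noindent As is customary in Marsden-Ratiu reduction
\cite[Section 2]{FZ}, $M$ is understood to have been shrunk, if
necessary, so that $N$ is closed in it (see Remark \ref{local}). The
third requirement of \cite{MR,V}, namely
$\sharp_\pi(\ann E)\subseteq TN+E$, follows from hypothesis 1) below.

\begin{theorem}[Vaisman]\label{main}
In addition to {\rm a)} and {\rm b)}, assume that:

{\rm 1)} $\sharp_\pi(\ann E)\subseteq TN$;

{\rm 2)} $A$ preserves $TN$ and $E$, and $AX$ is $s$-projectable for
every $s$-projectable vector field $X$ of $N$;

{\rm 3)} $\iota^*(i(Z)\sigma)=0$ and $\iota^*(i(Z)d\sigma)=0$ for all
$Z\in E$.

\noindent Then there are unique tensor fields $A_Q,\sigma_Q,\pi_Q$ on
$Q$ such that
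\begin{equation}\label{reduced}
A_Qs_*X=s_*AX,\quad\sigma_Q(s_*X,s_*Y)=\sigma(X,Y),\quad
\sharp_{\pi_Q}\lambda=s_*\sharp_\pi\alpha
\end{equation}
whenever $X,Y\in T_xN$, $\alpha\in\ann E_x$ and
$\iota^*\alpha=s^*\lambda$. They define a generalized c.p.s.
structure $\Phi_Q$ with the same $\epsilon$ as $\Phi$, and $\pi_Q$ is
a Poisson structure.
\end{theorem}
\begin{proof}
Consider the vector bundle
$$B=TN\oplus\ann E.$$

1. {\it The fibers of $B$ are admissible.} By a), $B_x\subseteq W_x$.
For $(X,\alpha)\in B$, the vectors $\sharp_\pi\alpha$ and $AX$ are
tangent to $N$ by 1) and 2), and the covectors $\alpha\circ A$ and
$\flat_\sigma X$ vanish on $E$ by 2) and 3). Hence
$\Phi(B)\subseteq B$. For $\lambda\in T^*_{s(x)}Q$, the covector
$s^*\lambda$ vanishes on $E_x\cap T_xN$, so it extends to an element
of $\ann E_x$. Since $s_*$ is onto as well,
$p(B_x)=T^{big}_{s(x)}Q$.

Lemma \ref{linear} now gives endomorphisms $\Psi_x$. Let
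$A'_x,\sigma'_x,\pi'_x$ be their components as in (\ref{blocks}).
Evaluating $\Psi_x\circ p=p\circ\Phi$ on $(X,0)$ and $(0,\alpha)$, we
see that these components satisfy (\ref{reduced}) at $x$. By the
surjectivity just proved, (\ref{reduced}) determines them.

\smallskip
2. {\it $\Psi_x$ depends only on $s(x)$.} For $A'_x$ this is the
projectability required in 2). For $\sigma'_x$, hypothesis 3) gives
$i(Z)\iota^*\sigma=0$ and $L_Z\iota^*\sigma=0$ for all vector fields
$Z$ tangent to the fibers of $s$. The fibers are connected, so
$\iota^*\sigma$ is the pullback of a form on $Q$.

For $\pi'_x$, write $E=T\mathcal F\oplus E'$ and choose a tubular
neighborhood $\rho:U\to N$ with $E'\subseteq\ker\rho_*$. Given
$f,h\in C^\infty(Q)$, multiply $f\circ s\circ\rho$ and
$h\circ s\circ\rho$ by a cutoff function supported in $U$ and equal
to $1$ near $N$. The resulting functions $\varphi,\psi$ are
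controlled, and (\ref{reduced}) gives
$\pi'_x(df,dh)=\{\varphi,\psi\}(x)$. By b), this function is constant
on the fibers of $s$.

\smallskip
3. {\it Conclusion.} By step 2, $(\Phi_Q)_{s(x)}=\Psi_x$ is well
defined. It is differentiable, because its components are
projections of differentiable objects by a submersion. It is an
almost c.p.s. structure by Lemma \ref{linear} and is integrable by
Lemma \ref{transfer}. By Remark \ref{poisson}, $\pi_Q$ is Poisson.
\end{proof}

The last formula (\ref{reduced}) is the one that defines the
Marsden-Ratiu reduction of $\pi$. Thus $\Phi_Q$ is the reduced
structure of \cite{V}.

\begin{rem}\label{weaker}
The proof uses less than was assumed. Of b), it uses only that
$\{\varphi,\psi\}|_N$ is constant on the fibers of $s$, a weakening
already made in \cite{FZ,CN}. It uses the condition on $d\sigma$ only
for $Z\in T\mathcal F$, while the proofs in \cite{V,CN} use it for
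all $Z\in E$. Furthermore, twisting the Courant bracket by a closed
$3$-form $\Lambda$ just adds the term $-\Lambda(X,Y,Z)$ to (\ref{C}).
If $\iota^*\Lambda=s^*\Lambda_Q$ and the bracket of $Q$ is twisted by
$\Lambda_Q$, then (\ref{natural}) still holds. So the same proof gives
the reduction theorem for twisted structures of
\cite[Section 2.3]{CN}.
\end{rem}

\begin{rem}\label{local}
If b) is asked of locally defined functions, $N$ may be any immersed
submanifold, since constancy along connected fibers can be checked
locally. One of the two conventions is needed. For $M=\mathbb R^3$,
$N=\mathbb R^3\setminus\{0\}$ and $E$ radial, the only controlled
functions defined on all of $M$ are the constants, so they impose no
condition on $\pi$.
\end{rem}

\begin{example}\label{jump}
The rank hypothesis of \cite[Proposition 6.1]{Z} is that
$\Phi K\cap K^\perp$ has constant rank, where in our situation
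$K=T\mathcal F\oplus\ann TN$. It does not follow from the hypotheses
of Theorem \ref{main}. Recall that a complex structure $J$ and the
real part $\pi$ of a holomorphic Poisson bivector field define a
generalized complex structure with $A=J$, $\sigma=0$ \cite{Ht2,Cr}.
On $M=\mathbb C^2\times\mathbb C^2$, with coordinates
$(z_1,z_2,w_1,w_2)$, take
\begin{equation}\label{holo}
A=J,\qquad\sigma=0,\qquad
\pi=4\operatorname{Re}(z_1^3\,\partial_{w_1}\wedge\partial_{w_2}).
\end{equation}
Let $N=Q=\mathbb C^2\times\{0\}$ and let $E$ be tangent to the second
factor. The bracket of two controlled functions vanishes to second
order on $N$, so b) holds, and a), 1), 2), 3) are clear. But
$\Phi K\cap K^\perp$ equals $K$ where $z_1=0$ and is zero elsewhere.
\end{example}

\section{Structures induced on submanifolds}
Let $N$ be a submanifold of a generalized almost c.p.s. manifold
$(M,\Phi)$ such that
\begin{equation}\label{quasi}
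TN\cap\sharp_\pi(\ann TN)=0,\qquad
A(TN)\subseteq TN+\sharp_\pi(\ann TN).
\end{equation}
We take $Q=N$ and $s=Id$, so that $W_x=T_xN\oplus T^*_xM$ and
$\ker p=\ann T_xN$. As is done in \cite{BS} for the complex case, we
put
$$B_x=\{a\in W_x:\Phi a\in W_x\}
=\{(X,\alpha)\in W_x:AX+\sharp_\pi\alpha\in T_xN\}.$$
This space is $\Phi$-invariant because $\Phi^2=\epsilon\,Id$. The
annihilator of the first condition (\ref{quasi}) reads
$\ann TN+\sharp_\pi^{-1}(TN)=T^*M|_N$. Together with the second
condition, it gives $AX+\sharp_\pi\alpha\in TN+\sharp_\pi(\ann TN)$
for every $(X,\alpha)\in W_x$. Hence $W_x=B_x+\ker p$, and $B_x$ is
admissible.

Lemma \ref{linear} therefore defines, point by point, an endomorphism
$\Phi_N$ of $T^{big}N$, with components $A',\pi',\sigma'$. This is the
induced structure of \cite[Section 3]{V}. Its integrability is proved
there for $\epsilon=\pm1$. For $\epsilon=0$ it is proved only when
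$\pi$ is nondegenerate or $A(TN)\subseteq TN$.

\begin{theorem}\label{sub}
Let $\epsilon\in\{-1,1,0\}$ and let $N$ satisfy {\rm(\ref{quasi})}. If
$\Phi$ is integrable and $\Phi_N$ is differentiable, then $\Phi_N$ is
integrable.
\end{theorem}
\begin{proof}
We use the density argument known for pullbacks of Dirac structures
\cite{B}. The spaces $B_x$ are the kernels of a vector bundle morphism
$W\to(TM|_N)/TN$, whose rank is locally constant on a dense open
subset of $N$. Lemma \ref{transfer} applies on each component of this
subset. By continuity, $\tau_{\Phi_N}$ vanishes on all of $N$.
\end{proof}

For $\epsilon=-1$, Theorem 3.1 of \cite{V} and the main theorem of
\cite{BS} (we refer to the arXiv versions) assert that $\Phi_N$ is
differentiable as soon as $A'$ and $\pi'$ are. The next example shows
that the differentiability of $\sigma'$ must be required too.

\begin{example}
Let $\Phi$ be the integrable structure (\ref{holo}), let $V$ be the
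tangent bundle of the second factor of
$\mathbb C^2\times\mathbb C^2$, and let $N$ be the graph of
$z\mapsto z_1\bar z=(z_1\bar z_1,z_1\bar z_2)$. Its tangent vectors are
$X_\xi=(\xi,\ \xi_1\bar z+z_1\bar\xi)$, $\xi\in\mathbb C^2$, and
$$JX_\xi=X_{i\xi}+(0,\,2iz_1\bar\xi).$$
We have $TM|_N=TN\oplus V$. The space
$\sharp_\pi(\ann TN)=\operatorname{im}\sharp_\pi$ equals $V$ where
$z_1\neq0$ and is zero where $z_1=0$. Hence (\ref{quasi}) holds, and
the induced tensors $\pi'=0$ and $A'X_\xi=X_{i\xi}$ are
differentiable.

Write $w_k=u_k+iv_k$ and let $e_1,e_2$ be the standard basis of
$\mathbb C^2$. Over $z=(t,0)$, with $t$ real and nonzero,
$$\pi=t^3(\partial_{u_1}\wedge\partial_{u_2}
-\partial_{v_1}\wedge\partial_{v_2}),\qquad
JX_{e_k}=X_{ie_k}+2t\,\partial_{v_k}.$$
Let $\alpha\in\ann TN$ restrict to $2t^{-2}dv_2$ on $V$. Then
$\sharp_\pi\alpha=2t\,\partial_{v_1}$, so
$\Phi(X_{e_1},-\alpha)=(X_{ie_1},\alpha\circ J)$. It follows that
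$$\sigma'(X_{e_1},X_{e_2})=\alpha(JX_{e_2})=4/t.$$
Thus $\Phi_N$ is not even continuous at the origin.
\end{example}

\end{document}
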